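# Holomorphic Extension from Uncomplemented Subspaces

Claude

*Autonomous unpublished manuscript*

Let $E$ be a closed subspace of a complex Banach space $F$. The holomorphic Hahn–Banach problem, which goes back to Dineen [4], asks when every entire function on $E$ is the restriction of an entire function on $F$ (see [16] for a survey). This clearly happens if $E$ is complemented. Aron and Berner [1] showed that much less is needed for functions of *bounded type*, that is, those bounded on bounded sets. It suffices that $E$ be *locally complemented*, meaning that the inclusion of $E$ in $E''$ extends to a bounded operator from $F$ into $E''$. For an arbitrary entire function, however, their method gives an extension only to a neighbourhood of $E$.

A second line of work starts from Cartan's theorem on extension from submanifolds. Lempert and Patyi [9] proved it for pseudoconvex sets in spaces with an unconditional basis, and Patyi [14] reduced the hypothesis to a Schauder basis. Here no boundedness is required, but the tangent spaces of the submanifold are assumed to be complemented.

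We show that boundedness and complementation can be dispensed with simultaneously. Suppose that $F$ is separable, that $E$ and $F$ have the bounded approximation property (BAP), and that $\Omega\subset F$ is pseudoconvex. Our main result, Theorem 9, states that *a holomorphic mapping on $\Omega\cap E$ extends holomorphically to $\Omega$ if and only if it does so near each point*. This solves the holomorphic Hahn–Banach problem for such spaces: all entire functions extend precisely when $n$-homogeneous polynomials extend with a loss of at most $C^n$ in norm. In particular, every entire function on $C[0,1]$ extends to every separable space containing $C[0,1]$.

We exhaust $\Omega$ by tubes over finite dimensional sections, following Gruman and Kiselman [6] and, more closely, Lempert [8]. The new point is that on each tube a finite rank operator on $E$ can do the work of a projection onto $E$. This operator need not extend to $F$ with controlled norm. We therefore treat its values as additional complex variables and apply Cartan's theorem in those variables. The width of the tube then shrinks by a factor which does not depend on the dimension.

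Throughout, $Y$ is a complex Banach space and $\mathcal H(U;Y)$ is the space of holomorphic mappings from $U$ into $Y$. We omit $Y$ when $Y=\mathbf C$. Polynomials are continuous, and $\mathcal P({}^nE;Y)$ denotes the $n$-homogeneous ones. We write $B(y,r)$ for open balls in $F$, and $B=B(0,1)$. An open set is *pseudoconvex* if minus the logarithm of the distance to its complement is plurisubharmonic. Equivalently, all its finite dimensional sections are pseudoconvex [13, §37].

**Definition 1.** Let $\Omega\subset F$ be open. A mapping $f\in\mathcal H(\Omega\cap E;Y)$ is *locally extendible* if each point of $\Omega\cap E$ has an open neighbourhood $V\subset\Omega$ on which there is a $g\in\mathcal H(V;Y)$ with $g=f$ on $V\cap E$.

We need two known results. The first is the vector-valued form of Cartan's theorems. It follows from the scalar case because $\mathcal H(D)$ is nuclear and $\mathcal H(D;X)=\mathcal H(D)\widehat\otimes X$.

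**Proposition 2** ([2], [5]). *Let $D$ be a pseudoconvex open subset of a finite dimensional space $G$, and let $X$ be a Banach space.*

*(a) $\mathcal H(D)\otimes X$ is dense in $\mathcal H(D;X)$ for the compact open topology.*

*(b) If $X_0\subset X$ is a closed subspace, every element of $\mathcal H(D;X/X_0)$ lifts to $\mathcal H(D;X)$.*

*(c) If $W\subset G$ is a linear subspace, restriction maps $\mathcal H(D;X)$ onto $\mathcal H(D\cap W;X)$. Its kernel consists of the finite sums $\sum\phi_ig_i$, where $g_i\in\mathcal H(D;X)$ and the $\phi_i$ are linear forms vanishing on $W$.*

**Proposition 3** ([14, Theorem 1.1]). *If $\Omega$ is a pseudoconvex open subset of a Banach space with a Schauder basis, then every locally bounded real function on $\Omega$ has a continuous plurisubharmonic majorant.*

We first adapt Proposition 2 to balls of varying radius. Let $D\subset G$ be as above, and let $\rho:D\to(0,\infty)$ be continuous with $-\log\rho$ plurisubharmonic. Denote by $\mathcal A(D,\rho)$ the space of $Y$-valued holomorphic mappings $g$ on
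$$\{(\zeta,u)\in D\times F:\ \|u\|<\rho(\zeta)\}$$
for which the seminorms
$$\sup\{\|g(\zeta,u)\|:\ \zeta\in K,\ \|u\|\le\theta\rho(\zeta)\},\qquad K\subset D\text{ compact},\quad 0<\theta<1,$$
are finite. It is a Fréchet space.

Let $X$ be the Banach space of bounded holomorphic mappings from $B$ into $Y$, and consider the pseudoconvex set
$$\widehat D=\{(\zeta,t)\in D\times\mathbf C:\ |t|<\rho(\zeta)\}.$$
A locally bounded mapping into $X$ is holomorphic as soon as its evaluations at the points of $B$ are. Hence, for $g\in\mathcal A(D,\rho)$, the formula $(Ig)(\zeta,t)(u)=g(\zeta,tu)$ defines $Ig\in\mathcal H(\widehat D;X)$. In the other direction, for $H\in\mathcal H(\widehat D;X)$ put
$$(JH)(\zeta,u)=\frac1{2\pi i}\int_{|t|=\tau}H(\zeta,t)\Big(\frac ut\Big)\frac{dt}t,\qquad \|u\|<\tau<\rho(\zeta).\tag{1}$$
By Cauchy's theorem the integral does not depend on $\tau$. Taking $\tau=\frac12(1+\theta)\rho(\zeta)$ shows that $JH\in\mathcal A(D,\rho)$. Clearly $JIg=g$.

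**Proposition 4.** *Let $W\subset G$ be a linear subspace and let $g\in\mathcal A(D,\rho)$.*

*(a) Restriction maps $\mathcal A(D,\rho)$ onto $\mathcal A(D\cap W,\rho)$.*

*(b) If $g(\zeta,u)=0$ whenever $u\in E$, then $g$ lies in the closed span of the mappings $a(\zeta)Q(u)$, where $a\in\mathcal H(D)$ and $Q:F\to Y$ is a polynomial vanishing on $E$.*

*(c) If $g(\zeta,u)=0$ whenever $\zeta\in W$, then $g$ lies in the closed span of the mappings $a(\zeta)\phi(\zeta)Q(u)$, where $a\in\mathcal H(D)$, $\phi$ is a linear form vanishing on $W$, and $Q:F\to Y$ is a polynomial.*

**Proof.** Given $h\in\mathcal A(D\cap W,\rho)$, use Proposition 2(c) to extend $Ih$ from $\widehat D\cap(W\times\mathbf C)$ to some $H\in\mathcal H(\widehat D;X)$. Then $JH$ extends $h$, which proves (a).

By the Cauchy inequalities, the Taylor expansion $g(\zeta,u)=\sum_n g_n(\zeta)(u)$ converges in $\mathcal A(D,\rho)$, and $g_n\in\mathcal H(D;\mathcal P({}^nF;Y))$. In case (b), each $g_n$ takes its values in the closed subspace of polynomials vanishing on $E$, and we apply Proposition 2(a). In case (c), each $g_n$ vanishes on $D\cap W$, and we apply Proposition 2(c) followed by 2(a). ∎

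From now until Theorem 9 we assume that $F$ has a Schauder basis, with partial sum projections $p_N$. We put $q_N=\mathrm{Id}-p_N$ and $F_N=p_N(F)$. After an equivalent renorming, $\|p_N\|\le1$ and $\|q_N\|\le1$ for all $N$.

We also assume that $E$ has the BAP. By a standard perturbation argument, there is then a $\lambda$ such that each finite dimensional subspace of $E$ is fixed pointwise by a finite rank operator on $E$ of norm at most $\lambda$. Set
$$A=6\lambda+8,$$
and let $|\cdot|$ denote the maximum norm on $\mathbf C^m$. The next proposition is our substitute for a projection. What matters is that $A$ does not depend on $N$.

**Proposition 5.** *For each $N$ there are an integer $m$ and linear mappings*
$$\Delta:F\to\mathbf C^m,\qquad z:F_N\times\mathbf C^m\to E$$
*such that, with $\Lambda y=(p_Ny,\Delta y)$ and $W=\Lambda(E)$,*
$$|\Delta y|\le A\|q_Ny\|\qquad\text{for } y\in F,\tag{2}$$
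$$\|z(v,w)-v\|\le|w|\qquad\text{for }(v,w)\in W.\tag{3}$$

**Proof.** The space $q_N(E)=(E+F_N)\cap\ker p_N$ is closed. By the open mapping theorem there is a $c$ such that every $x\in E$ with $\|q_Nx\|\le1$ is congruent modulo $E\cap F_N$ to a point of
$$\Sigma=\{x\in E:\ \|q_Nx\|\le1,\ \|x\|\le c\}.$$
Since $p_N(\Sigma)$ is totally bounded, there are $x_1,\dots,x_k\in\Sigma$ such that each $x\in\Sigma$ satisfies $\|p_N(x-x_i)\|\le1$ for some $i$. For this $i$ we have $\|x-x_i\|\le3$. Thus, if $E_0$ is the span of $E\cap F_N$ and $x_1,\dots,x_k$,
$$\operatorname{dist}(x,E_0)\le3\|q_Nx\|\qquad(x\in E).$$

Choose a finite rank operator $T$ on $E$ which fixes $E_0$ pointwise and has $\|T\|\le\lambda$. Then $\|x-Tx\|\le3(1+\lambda)\|q_Nx\|$. The finite rank operator $\Theta=p_N|_E-T$ from $E$ into $F$ therefore satisfies
$$\|\Theta x\|\le(3\lambda+4)\|q_Nx\|.$$

Take a linear mapping $j:\Theta(E)\to\mathbf C^m$ with $\|e\|\le|je|\le2\|e\|$. Each coordinate of $j\Theta$ is dominated on $E$ by the seminorm $A\|q_N\cdot\|$. The Hahn–Banach theorem gives an extension $\Delta$ of $j\Theta$ satisfying (2).

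For $x\in E$, the vector $Tx=p_Nx-j^{-1}\Delta x$ depends only on $\Lambda x$. Define $z(\Lambda x)=Tx$, and extend $z$ in any way to a linear mapping from $F_N\times\mathbf C^m$ into $E$. Since $\|Tx-p_Nx\|=\|\Theta x\|\le|\Delta x|$, we have (3). ∎

We now fix a pseudoconvex open set $\Omega\subset F$ containing $0$, and a locally extendible $f\in\mathcal H(\Omega\cap E;Y)$.

**Proposition 6.** *There is a $1$-Lipschitz function $\alpha:F\to[0,1]$ such that*

*(a) $\Omega=\{\alpha>0\}$, and $\{\alpha\ge c\}$ is bounded for every $c>0$;*

*(b) $-\log\alpha$ is plurisubharmonic on $\Omega$;*

*(c) for each $y\in\Omega$ there is a bounded holomorphic mapping $f_y:B(y,\alpha(y)/2)\to Y$ which agrees with $f$ at the points of $E$.*

**Proof.** For $y\in\Omega$, let $\delta(y)$ be the supremum of those $r\le1$ for which $B(y,r)$ lies in $\Omega$ and carries a bounded holomorphic mapping agreeing with $f$ on $B(y,r)\cap E$. Since $E$ is closed and $f$ is locally extendible, $\delta>0$. Also $\delta(y')\ge\delta(y)-\|y-y'\|$, so $\delta$ is continuous.

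By Proposition 3 there is a continuous plurisubharmonic function $\psi$ on $\Omega$ with $\psi(y)\ge\|y\|-\log\delta(y)$. The set
$$\{(y,t)\in\Omega\times\mathbf C:\ |t|<e^{-\psi(y)}\}$$
is pseudoconvex. For $y\in F$, let $\alpha(y)$ be the distance from $(y,0)$ to its complement, in the norm $\max(\|y\|,|t|)$. Then $\alpha$ is $1$-Lipschitz, is positive exactly on $\Omega$, and satisfies (b). The remaining assertions follow from $\alpha(y)\le e^{-\|y\|}\delta(y)$. ∎

For $0<s\le\frac12$ we define the tubes
$$\Omega_N(s)=\{y\in F:\ \|q_Ny\|<s\,\alpha(p_Ny)\}.$$
Since $\alpha$ is $1$-Lipschitz,
$$\tfrac12\alpha(p_Ny)\le\alpha(y)\le2\alpha(p_Ny)\qquad(y\in\Omega_N(s)),\tag{4}$$
and in particular $\Omega_N(s)\subset\Omega$. For $s\le\frac14$ we also have
$$\Omega_N(s)\subset\Omega_{N+1}(2s),\qquad B(v,s\alpha(v))\subset\Omega_N(2s)\quad(v\in\Omega\cap F_N).\tag{5}$$
The first inclusion holds because $\|q_{N+1}y\|$ and $\|p_{N+1}y-p_Ny\|$ are at most $\|q_Ny\|$. The second holds because $\|q_Ny\|$ and $\|p_Ny-v\|$ are at most $\|y-v\|$.

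If $V\subset\Omega$ is open, $\mathcal H_\alpha(V)$ will denote the elements of $\mathcal H(V;Y)$ which are bounded on $V\cap\{\alpha\ge c\}$ for every $c>0$.

Fix $N$, take $\Lambda$, $W$ and $z$ from Proposition 5, and write $\zeta=(v,w)$ for points of $G=F_N\times\mathbf C^m$. Let
$$D_s=\{(v,w)\in G:\ |w|<s\alpha(v)\},\qquad\rho_s(v,w)=s\alpha(v).$$
By Proposition 6(b), $D_s$ is pseudoconvex and $-\log\rho_s$ is plurisubharmonic on it. We shall use two operations.

The first returns us to $F$. For $g\in\mathcal A(D_s,\rho_s)$ put
$$g^\sharp(y)=g(\Lambda y,q_Ny),\qquad y\in\Omega_N\big(\tfrac s{2A}\big).$$
Suppose that $y$ lies in this tube and $\alpha(y)\ge c>0$. By (2) and (4), $\Lambda y$ belongs to the compact subset
$$\{(v,w):\ \alpha(v)\ge c/2,\ |w|\le s\alpha(v)/2\}$$
of $D_s$, and $\|q_Ny\|\le\frac12\rho_s(\Lambda y)$. Hence $g^\sharp\in\mathcal H_\alpha(\Omega_N(\frac s{2A}))$. For the same reason, convergence $g_k\to g$ in $\mathcal A(D_s,\rho_s)$ implies that $g_k^\sharp\to g^\sharp$ uniformly on each set $\Omega_N(\frac s{2A})\cap\{\alpha\ge c\}$.

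The second operation changes the centre of the balls from $z(\zeta)$, which lies in $E$, to $v$. Put
$$(Sg)(\zeta,u)=g\big(\zeta,\,v-z(\zeta)+u\big).$$
By (3), $\|v-z(\zeta)\|<\rho_s(\zeta)$ on $D_s\cap W$. So $S$ is a continuous linear mapping
$$S:\mathcal A(D_s\cap W,2\rho_s)\longrightarrow\mathcal A(D_s\cap W,\rho_s).$$

We can now extend $f$ to a tube whose relative width is independent of $N$. Let $\gamma=1/(16A)$.

**Proposition 7.** *For each $N$ there is an element of $\mathcal H_\alpha(\Omega_N(\gamma))$ which agrees with $f$ on $\Omega_N(\gamma)\cap E$.*

**Proof.** Take $s=\frac18$. Let $X_0\subset X$ be the closed subspace of mappings vanishing on $B\cap E$, and let
$$U=\{(\zeta,t)\in(D_s\cap W)\times\mathbf C:\ |t|<2\rho_s(\zeta)\}.$$
For $(\zeta,t)\in U$ we have
$$\|z(\zeta)-v\|+|t|<\tfrac38\alpha(v).$$
With $f_v$ as in Proposition 6(c), the mapping $u\mapsto f_v(z(\zeta)+tu)$ therefore belongs to $X$. Let $\Phi(\zeta,t)$ be its class in $X/X_0$.

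Because $z(\zeta)\in E$, this class consists of all elements of $X$ which equal $f(z(\zeta)+tu)$ for $u\in B\cap E$. In particular it does not depend on the choice of $f_v$. For $(\zeta',t')$ near $(\zeta,t)$, we may thus represent $\Phi(\zeta',t')$ by $u\mapsto f_v(z(\zeta')+t'u)$, with the same $f_v$. This representative depends holomorphically on $(\zeta',t')$, so $\Phi\in\mathcal H(U;X/X_0)$.

By Proposition 2(b), $\Phi$ lifts to some $H\in\mathcal H(U;X)$. Then $g=JH$ belongs to $\mathcal A(D_s\cap W,2\rho_s)$, and (1) gives
$$g(\zeta,u)=f(z(\zeta)+u)\qquad\text{whenever }u\in E.$$
By Proposition 4(a), $Sg$ has an extension $k\in\mathcal A(D_s,\rho_s)$. We have $k^\sharp\in\mathcal H_\alpha(\Omega_N(\gamma))$. If $x\in\Omega_N(\gamma)\cap E$, then $\Lambda x\in D_s\cap W$ and
$$k^\sharp(x)=(Sg)(\Lambda x,q_Nx)=g\big(\Lambda x,\,x-z(\Lambda x)\big)=f(x).$$
So $k^\sharp$ is the required mapping. ∎

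To pass to the limit we must approximate the difference of two such extensions without disturbing its values on $E$. Let $\sigma=\gamma/(50A)$ and
$$K_N=\{y\in F:\ \alpha(y)\ge1/N,\ \|q_Ny\|\le\sigma\alpha(y)\}.$$
These sets are bounded and increase with $N$, and their interiors cover $\Omega$. On $K_N$ we have $\alpha(p_Ny)\ge\frac12\alpha(y)$, so
$$K_N\subset\Omega_N\big(\tfrac\gamma{24A}\big).\tag{6}$$

**Proposition 8.** *Let $h\in\mathcal H_\alpha(\Omega_N(\gamma/2))$ vanish at the points of $E$, and let $\epsilon>0$. There is an $h'\in\mathcal H_\alpha(\Omega_{N+1}(\gamma))$ which vanishes at the points of $E$ and satisfies $\|h-h'\|\le\epsilon$ on $K_N$.*

**Proof.** Take $s=\gamma/12$. By (5), $B(v,3s\alpha(v))\subset\Omega_N(\gamma/2)$ for $v\in\Omega\cap F_N$, and $\alpha\ge\frac12\alpha(v)$ on this ball. The formulae
$$g(\zeta,u)=h(v+u),\qquad g_0(\zeta,u)=h(z(\zeta)+u)$$
therefore define $g\in\mathcal A(D_s,\rho_s)$ and $g_0\in\mathcal A(D_s\cap W,2\rho_s)$. Let $\pi$ denote restriction from $\mathcal A(D_s,\rho_s)$ to $\mathcal A(D_s\cap W,\rho_s)$. Then $g^\sharp$ is a restriction of $h$, we have $\pi g=Sg_0$, and $g_0(\zeta,u)=0$ for $u\in E$.

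Call a polynomial $R:G\times F\to Y$ *admissible* if
$$R(\Lambda x,q_Nx)=0\qquad\text{for all }x\in E.$$
Let $\mathcal M$ be the closed span in $\mathcal A(D_s,\rho_s)$ of the mappings $a(v)R(\zeta,u)$, with $a\in\mathcal H(\Omega\cap F_N)$ and $R$ admissible. Expanding in powers of $w$, we see that $\mathcal M$ contains $b(\zeta)R(\zeta,u)$ for every $b\in\mathcal H(D_s)$ and every admissible $R$. We claim that $g\in\mathcal M$.

If the linear form $\phi$ vanishes on $W$ and $Q$ is any polynomial, then $\phi(\zeta)Q(u)$ is admissible. By Proposition 4(c), $\ker\pi\subset\mathcal M$. Since $\pi$ is a continuous surjection between Fréchet spaces, it follows that $\pi(\mathcal M)$ is closed and that $\mathcal M=\pi^{-1}(\pi(\mathcal M))$.

If the polynomial $Q$ vanishes on $E$, then $Q(v-z(\zeta)+u)$ is also admissible, because for $x\in E$ its value at $(\Lambda x,q_Nx)$ is $Q(x-z(\Lambda x))=0$. Every $a\in\mathcal H(D_s\cap W)$ extends to $D_s$, so $S$ maps $a(\zeta)Q(u)$ into $\pi(\mathcal M)$. By Proposition 4(b), applied on $D_s\cap W$, and the continuity of $S$, we get $\pi g=Sg_0\in\pi(\mathcal M)$. This proves the claim.

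Applying $\sharp$ and using (6), we find that $h$ is a uniform limit on $K_N$ of finite sums
$$\sum_i a_i(p_Ny)P_i(y),\tag{7}$$
where $a_i\in\mathcal H(\Omega\cap F_N)$ and the $P_i:F\to Y$ are polynomials vanishing on $E$.

It remains to replace $N$ by $N+1$ in (7). The set
$$L=\{u\in F_{N+1}:\ \alpha(u)\ge1/(2N),\ \|q_Nu\|\le2\sigma\alpha(u)\}$$
is compact. It contains $p_{N+1}(K_N)$, since for $y\in K_N$ we have $\alpha(p_{N+1}y)\ge\frac12\alpha(y)$ and $\|q_Np_{N+1}y\|\le\|q_Ny\|$. As $2\sigma<1$, we have $p_N(L)\subset\Omega$, so each $a_i\circ p_N$ is holomorphic near $L$.

Moreover, $L$ is defined in $\Omega\cap F_{N+1}$ by upper bounds on the plurisubharmonic functions $-\log\alpha$ and $\log\|q_N\cdot\|-\log\alpha$. It therefore equals its plurisubharmonic hull. By the Oka–Weil theorem [7, Theorem 4.3.2], $a_i\circ p_N$ can be approximated uniformly on $L$ by functions $b_i\in\mathcal H(\Omega\cap F_{N+1})$. The $P_i$ are bounded on $K_N$, so a suitable sum
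$$h'(y)=\sum_i b_i(p_{N+1}y)P_i(y)$$
is within $\epsilon$ of $h$ on $K_N$. It vanishes at the points of $E$, and it belongs to $\mathcal H_\alpha(\Omega_{N+1}(\gamma))$ by (4) and Proposition 6(a). ∎

We now drop the standing assumptions.

**Theorem 9.** *Let $F$ be a separable Banach space and $E$ a closed subspace, both with the bounded approximation property. Let $\Omega\subset F$ be a pseudoconvex open set and $Y$ a Banach space. A mapping $f\in\mathcal H(\Omega\cap E;Y)$ is the restriction of an element of $\mathcal H(\Omega;Y)$ if and only if it is locally extendible.*

**Proof.** Only sufficiency needs proof. We may suppose that $\Omega$ meets $E$ and, after translating by a point of $E$, that $0\in\Omega$.

By Pełczyński's theorem [15], $F$ is isomorphic to a complemented subspace of a space with a Schauder basis. The inverse image of $\Omega$ under the projection is pseudoconvex and has the same intersection with $E$. Composing the local extensions with the projection shows that $f$ remains locally extendible. So we may assume that $F$ has a basis, and the preceding propositions apply.

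Let $k_N\in\mathcal H_\alpha(\Omega_N(\gamma))$ be given by Proposition 7. We construct $g_N\in\mathcal H_\alpha(\Omega_N(\gamma))$, agreeing with $f$ at the points of $E$, such that
$$\|g_{N+1}-g_N\|\le2^{-N}\qquad\text{on }K_N.$$
Let $g_1=k_1$. Given $g_N$, (5) shows that $h=g_N-k_{N+1}$ is defined on $\Omega_N(\gamma/2)$. It belongs to $\mathcal H_\alpha(\Omega_N(\gamma/2))$ and vanishes at the points of $E$. Take $h'$ from Proposition 8 with $\epsilon=2^{-N}$, and put $g_{N+1}=k_{N+1}+h'$.

For each $M$, the sequence $(g_N)_{N\ge M}$ converges uniformly on $K_M$. Since the interiors of these sets cover $\Omega$, the limit is holomorphic on $\Omega$. It equals $f$ on $\Omega\cap E$. ∎

The holomorphic Hahn–Banach problem is thereby reduced to a condition on polynomials.

**Corollary 10.** *Let $E$, $F$ and $Y$ be as in Theorem 9. The following are equivalent.*

*(a) There is a $C$ such that, for all $n\ge1$, every $P\in\mathcal P({}^nE;Y)$ has an extension in $\mathcal P({}^nF;Y)$ of norm at most $C^n\|P\|$.*

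*(b) For every pseudoconvex open $\Omega\subset F$, restriction maps $\mathcal H(\Omega;Y)$ onto $\mathcal H(\Omega\cap E;Y)$.*

*(c) Restriction maps $\mathcal H(F;Y)$ onto $\mathcal H(E;Y)$.*

*(d) Every entire mapping of bounded type from $E$ into $Y$ agrees near $0$ with the restriction of a holomorphic mapping defined on a neighbourhood of $0$ in $F$.*

**Proof.** If (a) holds, extending a Taylor series term by term divides its radius of uniform convergence by at most $C$. Every holomorphic mapping on an open subset of $E$ is thus locally extendible, and Theorem 9 gives (b). Clearly (b) implies (c), and (c) implies (d).

Suppose that (d) holds. Taking Taylor coefficients at $0$ shows that restriction maps $\mathcal P({}^nF;Y)$ onto $\mathcal P({}^nE;Y)$. By the open mapping theorem, there is a finite extension constant in each degree. If (a) fails, we can therefore find $n_1<n_2<\cdots$ and $P_k\in\mathcal P({}^{n_k}E;Y)$ with $\|P_k\|\le k^{-n_k}$, all of whose homogeneous extensions have norm at least $k^{n_k}$. Then $\sum_kP_k$ is entire of bounded type, but by the Cauchy inequalities it has no extension near $0$. This contradicts (d). ∎

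Next we obtain the Aron–Berner theorem for arbitrary holomorphic mappings. No approximation hypothesis on $E$ is needed here.

**Corollary 11.** *Let $F$ be a separable Banach space with the BAP and let $E$ be a closed subspace. The following are equivalent.*

*(a) $E$ is locally complemented in $F$.*

*(b) For every pseudoconvex open $\Omega\subset F$ and every dual Banach space $Y$, each $f\in\mathcal H(\Omega\cap E;Y)$ extends holomorphically to $\Omega$.*

**Proof.** Let $\Pi:F\to E''$ extend the inclusion, and let $(T_k)$ be a bounded sequence of finite rank operators on $F$ converging pointwise to the identity. The operators $\Pi T_k|_E$ converge pointwise to the inclusion of $E$ in $E''$. By the principle of local reflexivity, $E$ has the BAP.

As in [1], the symmetric $n$-linear mapping associated with $P\in\mathcal P({}^nE;Y)$ extends to $(E'')^n$ by iterated weak\* limits, with the same norm. Composing with $\Pi$ and using the polarization inequality gives condition (a) of Corollary 10 with $C=e\|\Pi\|$. Hence (b) holds.

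Conversely, if (b) holds, extend the inclusion $E\to E''$ holomorphically to $F$. The derivative of the extension at $0$ is the required operator. ∎

By Zippin's theorem [17], $c_0$ is, up to isomorphism, the only infinite dimensional separable space which is complemented in every separable superspace. Many more spaces have the corresponding property for entire functions.

**Corollary 12.** *(a) If $E$ is a separable $\mathcal L_\infty$-space, for instance $C(K)$ with $K$ compact and metrizable, then every entire function on $E$ extends to an entire function on any separable Banach space containing $E$.*

*(b) If $E''$ is separable and has the approximation property, then every entire function on $E$ extends to an entire function on $E''$.*

**Proof.** For (a), embed the superspace in $C[0,1]$. Since $E''$ is injective [11], $E$ is locally complemented in $C[0,1]$. Extend to $C[0,1]$ by Corollary 11, and then restrict.

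For (b), a separable dual space with the approximation property has the BAP [12, Theorem 1.e.15], and $E$ is always locally complemented in $E''$. ∎

**Example 13.** Let $E$ be the kernel of a quotient mapping from $l_1$ onto $L_1[0,1]$. It is uncomplemented, since $L_1[0,1]$ does not embed in $l_1$. Its annihilator is isomorphic to the injective space $L_\infty[0,1]$, and so is complemented in $l_\infty$. Hence $E$ is locally complemented. For every pseudoconvex $\Omega\subset l_1$, all holomorphic functions on $\Omega\cap E$ therefore extend to $\Omega$.

Similarly, by [10] there is a space $E$ such that $E''$ has a basis and $E''/E\simeq c_0$. A separable dual space cannot contain $c_0$, so $E$ is uncomplemented in $E''$. Nevertheless, Corollary 12(b) applies to it.

**Example 14.** In Theorem 9 it is not enough to have an extension near one point, even for entire functions of bounded type. Embed $l_2$ isometrically in $C[0,1]$, and let $c_k$ be the infimum of the norms of the $2$-homogeneous extensions of $x_1^2+\cdots+x_k^2$.

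Then $c_k\to\infty$. Otherwise a pointwise cluster point of extensions would extend $\sum_ix_i^2$, and its bilinear form would yield a projection of $C[0,1]$ onto $l_2$. This is excluded by the Dunford–Pettis property.

After normalising, we obtain $Q_n\in\mathcal P({}^2l_2)$ with $\|Q_n\|\le1/n!$ for which the corresponding infimum equals $1$. The function
$$f(t,x)=\sum_{n\ge1}t^nQ_n(x)$$
is entire of bounded type on $\mathbf C\oplus l_2$, and it extends term by term to $\{|t|<1\}\times C[0,1]$.

An entire extension would be bounded, by $M$ say, on a set $\{|t|\le2,\ \|y\|\le\delta\}$ with $\delta>0$. Its Taylor coefficients would then extend $Q_n$ with norm at most $M\delta^{-2}2^{-n}$, which is impossible for large $n$.

**Remarks.** (a) Separability cannot be omitted from Theorem 9 or from Corollaries 11 and 12. Both $c_0$ and $l_\infty=c_0''$ have the BAP, and the function $\sum_n nx_n^n$ is entire on $c_0$ and locally extendible to $l_\infty$. It is unbounded on the unit vectors, whereas every entire function on $l_\infty$ is bounded on them [3].

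(b) Let $\mathcal I\subset\mathcal O$ be the sheaf of holomorphic germs vanishing on $E$. The sections of $\mathcal O/\mathcal I$ over $\Omega$ are the locally extendible functions. If $F$ has a Schauder basis and $\Omega$ is pseudoconvex, then $H^1(\Omega,\mathcal O)=0$ by [14]. Theorem 9 therefore gives $H^1(\Omega,\mathcal I)=0$ for every closed subspace $E$ with the BAP, complemented or not.

(c) The BAP of $E$ enters only through Proposition 5. That of $F$ is used to obtain the basis, on which Proposition 3 and the tubes depend. We have not determined whether either hypothesis can be removed from Theorem 9.

## References

[1] R. M. Aron, P. D. Berner, *A Hahn–Banach extension theorem for analytic mappings*, Bull. Soc. Math. France, **106**, 1978, 3–24.

[2] L. Bungart, *Holomorphic functions with values in locally convex spaces and applications to integral formulas*, Trans. Amer. Math. Soc., **111**, 1964, 317–344.

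[3] S. Dineen, *Bounding subsets of a Banach space*, Math. Ann., **192**, 1971, 61–70.

[4] S. Dineen, *Holomorphically complete locally convex topological vector spaces*, Séminaire P. Lelong 1971–1972, Lecture Notes in Math., **332**, Springer, 1973, 77–111.

[5] A. Grothendieck, *Produits tensoriels topologiques et espaces nucléaires*, Mem. Amer. Math. Soc., **16**, 1955.

[6] L. Gruman, C. O. Kiselman, *Le problème de Levi dans les espaces de Banach à base*, C. R. Acad. Sci. Paris, **274**, 1972, 1296–1299.

[7] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd edition, North-Holland, 1990.

[8] L. Lempert, *Vanishing cohomology for holomorphic vector bundles in a Banach setting*, Asian J. Math., **8**, 2004, 65–86.

[9] L. Lempert, I. Patyi, *Analytic sheaves in Banach spaces*, Ann. Sci. École Norm. Sup. (4), **40**, 2007, 453–486.

[10] J. Lindenstrauss, *On James's paper "Separable conjugate spaces"*, Israel J. Math., **9**, 1971, 279–284.

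[11] J. Lindenstrauss, H. P. Rosenthal, *The $\mathcal L_p$ spaces*, Israel J. Math., **7**, 1969, 325–349.

[12] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.

[13] J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland Math. Studies, **120**, 1986.

[14] I. Patyi, *Plurisubharmonic domination in Banach spaces*, Adv. Math., **227**, 2011, 245–252; arXiv:1010.3740.

[15] A. Pełczyński, *Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis*, Studia Math., **40**, 1971, 239–243.

[16] I. Zalduendo, *Extending polynomials on Banach spaces: a survey*, Rev. Un. Mat. Argentina, **46**, 2005, 45–72.

[17] M. Zippin, *The separable extension problem*, Israel J. Math., **26**, 1977, 372–387.
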